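\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the Bendikov--Pittet--Sauer formula]
{Spectral distribution and $L^2$-isoperimetric profile: a direct proof of the Bendikov--Pittet--Sauer formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$L^2$-isoperimetric profile, spectral distribution, amenable group}
\subjclass[2020]{Primary: 20F69, 58J50; Secondary: 60G50}

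\begin{abstract}
Bendikov, Pittet and Sauer proved that, under a doubling condition, the spectral distribution $N$ of the Laplace operator on a finitely generated amenable group is dilatationally equivalent to $1/\Lambda^{-1}$, where $\Lambda$ is the $L^2$-isoperimetric profile. We give a short, self-contained proof of this formula and of its one-sided versions. It rests on the inequalities $N(\Lambda(v)/4)\le 2/\sqrt v$ and $N(2\Lambda(v))\ge 1/(2v)$, which need no regularity assumption and are obtained from the spectral theorem and H\"older's inequality. No random walk is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Can the \emph{spectral distribution} $N(\lambda)$ of the Laplace operator of a group be read off from its \emph{$L^2$-isoperimetric profile} $\Lambda(v)$ without passing through the random walk?

Bendikov, Pittet and Sauer~\cite{BPS} discovered that, under a doubling condition, the two functions are linked by the formula $N\simeq 1/\Lambda^{-1}$. Their proof goes through the return probability. This is first estimated from both sides in terms of $\Lambda$, by the theory of Coulhon and Grigor'yan~\cite{CG}. It is then compared with the Laplace transform of $N$, which requires a stability theorem for $N$ under changes of the measure. Finally, the Laplace transform is inverted by means of Legendre transforms.

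We replace these steps by two inequalities that compare $N$ and $\Lambda$ at a single scale (Proposition~\ref{prop:two}). The main point is the upper bound on $N$. To obtain it we consider the largest $l^4$-norm of a unit vector in a spectral subspace, and we bound this number in terms of itself by one truncation. The doubling condition enters only at the end, to absorb a square root and some constants.

\subsection{Basic notions}\label{sub:notions}
Let $\Gamma$ be a countable group and let $\mu$ be a probability measure on $\Gamma$ that is \emph{symmetric}, that is, $\mu(\gamma)=\mu(\gamma^{-1})$ for all $\gamma$. As in~\cite{BPS}, we call $\mu$ \emph{admissible} if, in addition, its support contains a finite generating set and word length is square-integrable with respect to $\mu$. The \emph{Laplace operator}
\[
\Delta f(x)=\sum_{\gamma\in\Gamma}\mu(\gamma)\bigl(f(x)-f(x\gamma^{-1})\bigr)
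\]
is bounded, self-adjoint and positive on the complex Hilbert space $l^2(\Gamma)$. Let $E_\lambda$ be its spectral projection for the interval $[0,\lambda]$. The \emph{spectral distribution} and the \emph{$L^2$-isoperimetric profile} are defined, for $\lambda\ge0$ and $v\ge1$, by
\[
N(\lambda)=\langle E_\lambda\delta_e,\delta_e\rangle,
\qquad
\Lambda(v)=\inf\Bigl\{\frac{\langle\Delta f,f\rangle}{\norm{f}_2^2};\ 1\le\abs{\supp f}\le v\Bigr\}.
\]
We put $\Lambda(v)=\Lambda(1)$ for $0<v<1$. The operator $\Delta$ commutes with left translations, hence so does $E_\lambda$. Therefore
\begin{equation}\label{eq:trace}
\norm{E_\lambda\delta_x}_2^2=N(\lambda)\qquad\text{for all }x\in\Gamma.
\end{equation}

We write $f\preceq g$ \emph{near infinity} (\emph{near zero}) if $f(x)\le Cg(Dx)$ for some $C,D>0$ and all large (small) $x$. The relation is \emph{dilatational} if $C=1$ is possible, and $f\simeq g$ means that $f\preceq g$ and $g\preceq f$. Monotonicity is always meant in the weak sense. For a decreasing function $L:(0,\infty)\to(0,\infty)$, the \emph{generalized inverse} is
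\[
L^{-1}(\lambda)=\inf\{v>0;\ L(v)\le\lambda\},
\]
with $\inf\emptyset=\infty$. To say that \emph{$L\circ\exp$ is doubling near infinity} is to say that, for some $c>0$,
\begin{equation}\label{eq:doubling}
L(v^2)\ge c\,L(v)\qquad\text{for all large }v.
\end{equation}

\subsection{The formula}
The next two statements are Theorems~1.3 and~1.4 of~\cite{BPS}.

\begin{theorem}[Bendikov--Pittet--Sauer]\label{thm:main}
Suppose that $\Gamma$ is infinite, finitely generated and amenable, that $\mu$ is admissible, and that $\Lambda\circ\exp$ is doubling near infinity. Then, dilatationally near zero,
\[
N(\lambda)\simeq\frac{1}{\Lambda^{-1}(\lambda)}.
\]
\end{theorem}

This is the case $L=\Lambda$ of the following one-sided estimates. In~\cite{BPS} they are stated for admissible measures on infinite amenable groups, a restriction that our proof does not need.

\begin{theorem}[Bendikov--Pittet--Sauer]\label{thm:general}
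Let $\mu$ be a symmetric probability measure on a countable group $\Gamma$. Suppose that $L:(0,\infty)\to(0,\infty)$ decreases to $0$ and satisfies~\eqref{eq:doubling}.
\begin{enumerate}[(1)]
\item If $L\preceq\Lambda$ near infinity, then $N\preceq 1/L^{-1}$ dilatationally near zero.
\item If $\Lambda\preceq L$ near infinity, then $1/L^{-1}\preceq N$ dilatationally near zero.
\end{enumerate}
\end{theorem}

\subsection{Estimates without regularity}
We deduce both theorems from the following proposition.

\begin{proposition}\label{prop:two}
Let $\mu$ be a symmetric probability measure on a countable group $\Gamma$, and let $v\ge1$ and $\lambda>0$.
\begin{enumerate}[(1)]
\item If $\lambda\le\Lambda(v)/4$, then $N(\lambda)\le 2/\sqrt v$.
\item If $\lambda\ge 2\Lambda(v)$, then $N(\lambda)\ge 1/(2v)$.
\end{enumerate}
\end{proposition}

It also shows that, on the logarithmic scale, the formula holds with no doubling condition.

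\begin{corollary}\label{cor:log}
Suppose that $\Gamma$ is infinite, finitely generated and amenable, and that $\mu$ is admissible. Then, for all small $\lambda>0$,
\[
\frac{1}{2\Lambda^{-1}(\lambda/2)}\le N(\lambda)\le\frac{2}{\sqrt{\Lambda^{-1}(4\lambda)}}.
\]
In particular, $-\log N\simeq\log\Lambda^{-1}$ near zero.
\end{corollary}

\subsection{Earlier work}
Part~(2) of Proposition~\ref{prop:two} is not new. Up to constants, it is a case of the Faber--Krahn inequalities that Rumin~\cite{Rum} derives from the spectral density. We include the short argument.

Part~(1) has relatives in the theory of finite graphs. Arora, Barak and Steurer~\cite{ABS} showed that many small eigenvalues force a small set with small expansion, and O'Donnell and Witmer~\cite{OW} gave a simple proof of a sharper version. These arguments run a random walk for a suitably chosen time, and the resulting bounds involve the number of vertices.

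Closest to our method is the work of Barak, Brand\~ao, Harrow, Kelner, Steurer and Zhou~\cite[Theorem~2.4 and Section~8]{BBHKSZ}. They bound the $L^2\to L^q$ norm of a spectral projection of a finite regular graph whose small sets expand almost perfectly. We take from them the idea of exploiting the extremal ratio of two norms on a spectral subspace. Here $\Lambda(v)$ is close to $0$, so small sets are far from expanding perfectly, and we apply the idea to $\Delta f$. (The preprint~\cite{Jal} announces an extension of~\cite{BBHKSZ} to small expansion. Its argument assumes that the norm of a spectral projection on $L^p$, $p<2$, is attained on the range of the projection. We cannot justify that step and do not use the result.)

Truncating a function in order to apply a Faber--Krahn inequality is a device of Grigor'yan~\cite{Gri}. Direct estimates of spectral projections, in terms of volume growth rather than $\Lambda$, were given by Lyons and Oveis Gharan~\cite{LO}.

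\subsection{Structure of the paper}
Proposition~\ref{prop:two} is proved in Section~\ref{sec:two}, and the remaining statements are deduced from it in Section~\ref{sec:main}. None of the results quoted above is used. Apart from the spectral theorem, we need only F{\o}lner's criterion for amenability, and that only to see that $\Lambda$ tends to $0$.

\section{The two inequalities}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}~(1)]
Let $B$ be the closed unit ball of the subspace $E_\lambda\, l^2(\Gamma)$, and set
\[
K=\sup_{f\in B}\norm{f}_4.
\]
We have $K\le1$, since $\norm{f}_4\le\norm{f}_2$. The function $k=E_\lambda\delta_e$ satisfies, by~\eqref{eq:trace},
\[
N(\lambda)=k(e)\le\norm{k}_4\le K\norm{k}_2=K\sqrt{N(\lambda)}.
\]
So $N(\lambda)\le K^2$, and it suffices to prove that $K^2\le2/\sqrt v$.

Fix $f\in B$. By the spectral theorem $\lambda^{-1}\Delta f\in B$, hence $\norm{\Delta f}_4\le\lambda K$. The function
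\[
u=\max\bigl(\abs{f}^2-1/v,\,0\bigr)
\]
is supported on at most $v$ points, because $\sum_x\abs{f(x)}^2\le1$. For $x\in\supp u$ and any $y\in\Gamma$,
\[
u(x)-u(y)\le\abs{f(x)}^2-\abs{f(y)}^2\le2\Re\Bigl(\overline{f(x)}\,\bigl(f(x)-f(y)\bigr)\Bigr),
\]
where the last two expressions differ by $\abs{f(x)-f(y)}^2$. Averaging over $y=x\gamma^{-1}$ with respect to $\mu$ gives $\Delta u\le2\abs{f}\abs{\Delta f}$ on $\supp u$. The hypothesis, the definition of $\Lambda$ and H\"older's inequality now yield
\[
4\lambda\norm{u}_2^2\le\Lambda(v)\norm{u}_2^2\le\langle\Delta u,u\rangle
\le2\norm{u}_2\norm{f}_4\norm{\Delta f}_4\le2\lambda K^2\norm{u}_2.
\]
Thus $\norm{u}_2\le K^2/2$. Since $\abs{f}^2=u+\min(\abs{f}^2,1/v)\le u+\abs{f}/\sqrt v$, we get
\[
\norm{f}_4^2\le\norm{u}_2+\frac{\norm{f}_2}{\sqrt v}\le\frac{K^2}{2}+\frac{1}{\sqrt v}.
\]
Taking the supremum over $f\in B$ gives $K^2\le K^2/2+1/\sqrt v$, as required.
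\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}~(2)]
Let $\norm{f}_2=1$ and $\abs{\supp f}\le v$. By~\eqref{eq:trace} and the Cauchy--Schwarz inequality,
\[
\norm{E_\lambda f}_2\le\sum_x\abs{f(x)}\,\norm{E_\lambda\delta_x}_2\le\sqrt{vN(\lambda)}.
\]
Since $\Delta\ge\lambda(\id-E_\lambda)$, it follows that $\langle\Delta f,f\rangle\ge\lambda(1-vN(\lambda))$. Taking the infimum over $f$ gives
\[
\lambda/2\ge\Lambda(v)\ge\lambda\bigl(1-vN(\lambda)\bigr),
\]
that is, $vN(\lambda)\ge1/2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The one-sided estimates}
Let $L$ be as in Theorem~\ref{thm:general}, let $\lambda>0$, and write $w=L^{-1}(\lambda)$. As $L$ is positive and decreases to $0$, the number $w$ is finite and tends to infinity as $\lambda\to0$. We take $\lambda$ small throughout, so that $w$ is large. By the definition of $w$,
\[
L(2w)\le\lambda<L(w/2).
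\]

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
Suppose that $L(v)\le C\Lambda(Dv)$ for large $v$. Since $4w^2/D\le(w/2)^4$, two applications of~\eqref{eq:doubling} give
\[
C\Lambda(4w^2)\ge L(4w^2/D)\ge L\bigl((w/2)^4\bigr)\ge c^2L(w/2)>c^2\lambda.
\]
Proposition~\ref{prop:two}~(1) with $v=4w^2$ shows that
\[
N\Bigl(\frac{c^2\lambda}{4C}\Bigr)\le\frac1w=\frac{1}{L^{-1}(\lambda)}.
\]
Letting $\lambda\to0$ gives $N(0)=0$, so this inequality holds at $\lambda=0$ as well.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Suppose that $\Lambda(v)\le CL(Dv)$ for large $v$. Since $Dw/2\ge\sqrt{2w}$, one application of~\eqref{eq:doubling} gives
\[
\Lambda(w/2)\le CL(Dw/2)\le CL\bigl(\sqrt{2w}\,\bigr)\le\frac Cc\,L(2w)\le\frac{C\lambda}{c}.
\]
Proposition~\ref{prop:two}~(2) with $v=w/2$ shows that
\[
N\Bigl(\frac{2C\lambda}{c}\Bigr)\ge\frac1w=\frac{1}{L^{-1}(\lambda)}.
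\]
At $\lambda=0$ this inequality is trivial.
\end{proof}

\subsection{The case $L=\Lambda$}
Now let $\Gamma$ be infinite, finitely generated and amenable, and let $\mu$ be admissible. The function $\Lambda$ is decreasing by definition. For completeness we recall the standard reasons why it is positive and tends to $0$. Both use the identity
\[
\langle\Delta f,f\rangle=\frac12\sum_{x,\gamma}\mu(\gamma)\abs{f(x)-f(x\gamma)}^2.
\]

Let $S\subset\supp\mu$ be a finite symmetric generating set. If $\norm{f}_2=1$ and $\abs{\supp f}\le v$, then $\abs{f(x)}\ge v^{-1/2}$ for some $x$. Since $\Gamma$ is infinite, a path with at most $v$ edges in the Cayley graph of $S$ leads from $x$ to a zero of $f$. Along one of these edges $f$ changes by at least $v^{-3/2}$. Hence $\Lambda(v)\ge\frac12v^{-3}\min_{s\in S}\mu(s)>0$.

By F{\o}lner's criterion there are finite non-empty sets $F_n\subset\Gamma$ such that $\abs{F_n\triangle F_n\gamma}/\abs{F_n}\to0$ for every $\gamma\in\Gamma$. Taking for $f$ the indicator function of $F_n$, we obtain by dominated convergence that
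\[
\Lambda(\abs{F_n})\le\frac12\sum_\gamma\mu(\gamma)\frac{\abs{F_n\triangle F_n\gamma}}{\abs{F_n}}\longrightarrow0.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just seen that $\Lambda$ is positive and decreases to $0$, and it satisfies~\eqref{eq:doubling} by hypothesis. Apply both parts of Theorem~\ref{thm:general} with $L=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The function $\Lambda^{-1}$ is finite on $(0,\infty)$ and tends to infinity at $0$. Let $\lambda$ be so small that $\Lambda^{-1}(4\lambda)>1$. Part~(1) of Proposition~\ref{prop:two} applies whenever $1\le v<\Lambda^{-1}(4\lambda)$, and part~(2) applies whenever $v>\Lambda^{-1}(\lambda/2)$. Letting $v$ tend to these two endpoints gives the two inequalities. The last assertion follows on taking logarithms.
\end{proof}

\end{document}
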